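\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp averaged decay and standing waves]{Sharp averaged decay and standing waves for the Schr\"odinger--Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
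We study finite energy solutions of arbitrary size of the Schr\"odinger--Korteweg--de Vries system. For negative coupling constants, we prove that the squared $H^1$ norm on an interval of length $R$, averaged over a time $T$, is $O((R+T^{1/6})T^{-2/3})$. This bound is optimal for $T^{1/6}\ll R\le T^{2/3}$. It gives decay in every region $|x|\le o(t^{2/3})$ along times of density one, where decay along some sequence of times in $|x|\le t^p$, $p<2/3$, was known. For positive coupling constants we construct standing waves of every mass, so that local decay fails even for arbitrarily small data. This answers a question of Linares and Mendez in the negative and disproves the affirmative answer stated by Linares and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the initial value problem (IVP)
\begin{equation}\label{skdv}
\begin{cases}
i\partial_tu+\partial_x^2u=\alpha uv+\beta u|u|^2,\qquad x,t\in\R,\\
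\partial_tv+\partial_x^3v+v\partial_xv=\gamma\partial_x(|u|^2),\\
u(0,x)=u_0(x),\quad v(0,x)=v_0(x),
\end{cases}
\end{equation}
with real parameters $\alpha,\beta,\gamma$. The complex function $u$ is the envelope of a short wave, and the real function $v$ is a long wave. Couplings of this kind occur for capillary-gravity waves \cite{KSK} and in plasma physics \cite{NHMI}.

The system is not completely integrable \cite{BB}. Its flow preserves the mass, the energy and the momentum,
\begin{equation*}
\begin{split}
I_1&=\int_\R|u|^2\dx,\\
I_2&=\int_\R\Big\{\gamma|\partial_xu|^2+\frac\alpha2(\partial_xv)^2-\frac\alpha6v^3+\alpha\gamma v|u|^2+\frac{\beta\gamma}2|u|^4\Big\}\dx,\\
I_3&=\int_\R\big\{\alpha v^2+2\gamma\Ima(u\overline{\partial_xu})\big\}\dx.
\end{split}
\end{equation*}
For the local theory we refer to \cite{BOP,CL,CLS}. When $\alpha\gamma>0$ the three invariants control the $H^1$ norms, and Corcho and Linares obtained the following global result.

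\begin{theorem-a}[\cite{CL}]
Let $\alpha\gamma>0$, $\beta\in\R$ and $(u_0,v_0)\in H^1(\R)\times H^1(\R)$. The IVP \eqref{skdv} has a solution $(u,v)\in C([0,\infty);H^1\times H^1)$, unique in the Bourgain spaces of the local theory, and
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\big)\le A,
\end{equation}
where $A$ depends only on $\alpha,\beta,\gamma$, $\|u_0\|_{H^1}$ and $\|v_0\|_{H^1}$.
\end{theorem-a}

For $\alpha,\gamma<0$ there are solitary waves travelling to the right \cite{AA,AB,DFO}. General solutions can therefore be expected to decay only in regions that grow sublinearly in time.

For KdV type equations, Mu\~noz and Ponce \cite{MP} proved decay in $|x|\lesssim t^{1/2}/\log t$ for small solutions that remain bounded in $L^1$. Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP} treated all $L^2$ solutions of the KdV equation and obtained decay along a sequence of times in $|x|\lesssim t^p$, $p<2/3$. Linares and Mendez carried this method over to \eqref{skdv}.

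\begin{theorem-b}[\cite{LM}]
Let $\alpha,\gamma<0$ and $0<p<2/3$. For every solution given by Theorem A and each $f\in\{u,v,\partial_xu,\partial_xv\}$,
\begin{equation*}
\liminf_{t\to\infty}\int_{|x|\lesssim t^p}|f(t,x)|^2\dx=0.
\end{equation*}
For $f\in\{u,v\}$ the same holds in the region $|x-t^m|\lesssim t^p$ if $0<m<1-p/2$.
\end{theorem-b}

The case $\alpha,\gamma>0$ was left as an open problem in \cite{LM}. Later, Linares and Zhou \cite{LZ} stated that in this case $\partial_xu$ and $\partial_xv$ decay in the same sense, for all data if $\beta\ge0$ and for small data if $\beta<0$.

We replace Theorem B by a quantitative estimate and show that the estimate is optimal. We also show that for $\alpha,\gamma>0$ the conclusion of Theorem B is false, whatever the value of $\beta$. This determines, in the whole range of parameters of Theorem A, when local decay holds.

\section{Main Results}

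Given a solution $(u,v)$, a centre $y\in\R$ and a radius $R>0$, we write
\begin{equation*}
\begin{split}
\mathcal M(t,y,R)&=\int_{|x-y|\le R}\big(|u|^2+v^2\big)(t,x)\dx,\\
\mathcal E(t,y,R)&=\int_{|x-y|\le R}\big(|u|^2+v^2+|\partial_xu|^2+(\partial_xv)^2\big)(t,x)\dx.
\end{split}
\end{equation*}
In all the statements below $\beta\in\R$ is arbitrary, and solutions are those of Theorem A.

\begin{theorem}\label{main}
Let $\alpha,\gamma<0$ and $(u_0,v_0)\in H^1(\R)\times H^1(\R)$. There is a constant $C=C(\alpha,\beta,\gamma,A)$ such that, for every interval $I\subset[0,\infty)$ of length $T\ge1$, every Lipschitz function $y:I\to\R$ and every $R>0$,
\begin{equation}\label{main-est}
\frac1T\int_I\mathcal E(t,y(t),R)\dt\le C\big(R\nu+\nu^{3/4}\big),\qquad \nu:=T^{-2/3}+\frac1T\int_I|y'|^2\dt.
\end{equation}
In particular,
\begin{equation}\label{centered}
\frac1T\int_0^T\mathcal E(t,0,R)\dt\le C\,\frac{R+T^{1/6}}{T^{2/3}}.
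\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha,\gamma<0$. Let $\lambda:[1,\infty)\to[1,\infty)$ be nondecreasing and $y\in C^1([1,\infty))$, and suppose that
\begin{equation*}
\lambda(t)=o(t^{2/3})\quad\text{and}\quad\lambda(2t)|y'(t)|^2\to0\qquad\text{as }t\to\infty.
\end{equation*}
Then every solution satisfies
\begin{equation*}
\lim_{T\to\infty}\frac1T\int_1^T\mathcal E(t,y(t),\lambda(t))\dt=0.
\end{equation*}
Moreover, there is a set $D\subset[1,\infty)$ with $|D\cap[1,T]|/T\to1$ such that
\begin{equation*}
\lim_{t\to\infty,\ t\in D}\mathcal E(t,y(t),\lambda(t))=0.
\end{equation*}
\end{corollary}

Theorem B follows by taking for $\lambda$ a multiple of $t^p$, with $y=0$ or $y=t^m$.

Our second result concerns the exceptional times. It says that a fixed amount of mass can visit a given interval only $O(T^{1/3})$ times during a time $T$. For $R\ll T^{1/6}$ this is stronger than what \eqref{centered} gives.

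\begin{theorem}\label{returns}
Let $\alpha,\gamma<0$ and $\varepsilon>0$. There is $C_\varepsilon=C(\varepsilon,\alpha,\beta,\gamma,A)$ such that, for every $R\ge1$ and every interval $I\subset[0,\infty)$ of length $T\ge1$, the set
\begin{equation*}
\{t\in I:\ \mathcal M(t,0,R)\ge\varepsilon\}
\end{equation*}
can be covered by at most $C_\varepsilon T^{1/3}$ intervals of length $R$.
\end{theorem}

The rate in \eqref{centered} is attained by small data. Up to a logarithm, it is attained by a single solution.

\begin{theorem}\label{sharp}
Let $\alpha,\gamma<0$ and $\delta>0$.
\begin{itemize}
\item[(i)] There are $c,K,T_0>0$ with the following property. For every $T\ge T_0$ there are data with $\|u_0\|_{H^1}+\|v_0\|_{H^1}\le\delta$ such that
\begin{equation*}
\frac1T\int_0^T\mathcal M(t,0,R)\dt\ge\frac{cR}{T^{2/3}}\qquad\text{whenever }KT^{1/6}\le R\le T^{2/3}.
\end{equation*}
\item[(ii)] Let $u_0\in H^1(\R)$ and $v_0(x)=\delta(1+x^2)^{-1/4}/\log(2+x^2)$. There is $c>0$ such that, for each $p\in(1/6,2/3)$ and all sufficiently large $T$,
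\begin{equation*}
\frac1T\int_0^T\mathcal M(t,0,T^p)\dt\ge c\,T^{p-2/3}(\log T)^{-4/3}.
\end{equation*}
\end{itemize}
\end{theorem}

Finally, we turn to positive coupling constants.

\begin{theorem}\label{standing}
Let $\alpha,\gamma>0$. For every $M>0$ there are $\omega>0$ and positive even functions $\phi,\psi\in H^\infty(\R)$ such that
\begin{equation}\label{sw}
u(t,x)=e^{i\omega t}\phi(x),\qquad v(t,x)=-\psi(x)
\end{equation}
is a solution of \eqref{skdv}, and
\begin{equation}\label{sw-size}
\|\phi\|_2^2=M,\qquad\|\psi\|_2^2=2\gamma M,\qquad\|\phi'\|_2^2+\|\psi'\|_2^2\le C_{\alpha,\beta,\gamma}\,(M^{5/3}+M^3).
\end{equation}
\end{theorem}

These solutions tend to zero in $H^1\times H^1$ as $M\to0$. Together with Corollary \ref{cor}, this gives a complete answer in terms of the parameters.

\begin{corollary}\label{dichotomy}
Let $\alpha\gamma>0$. The following are equivalent.
\begin{itemize}
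\item[(a)] $\alpha,\gamma<0$.
\item[(b)] The conclusions of Corollary \ref{cor} hold for every solution.
\item[(c)] $\liminf_{t\to\infty}\int_{-1}^1|u(t,x)|^2\dx=0$ for all data in some neighbourhood of the origin in $H^1(\R)\times H^1(\R)$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{standing} contradicts Theorems 1.1--1.3 of \cite{LZ}, including the small data statement. Those results rest on \cite[Proposition 3.1]{LZ}, a space-time bound for $|v^2/2-\gamma|u|^2|$ derived by multiplying the equation by the characteristic function of a time dependent set. For the solutions \eqref{sw} this quantity equals $|\psi''|\not\equiv0$, and the integral in that proposition diverges.

When $\alpha,\gamma>0>\beta$ there is also an explicit standing wave, of fixed size, given by the hyperbolic secant ansatz used in \cite{DFO}:
\begin{equation*}
u=\sqrt{\frac{48}{\gamma}}\;\frac{k^2e^{ik^2t}}{\cosh(kx)},\qquad v=\frac{12k^2}{\cosh^2(kx)},\qquad k^2=-\frac{\gamma(1+6\alpha)}{24\beta}.
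\end{equation*}
\end{remark}

\begin{remark}
The idea of testing the long wave equation against a monotone weight comes from \cite{MP}. Truncating the weight at a larger scale, which removes the need for an $L^1$ bound, comes from \cite{MMPP}. The localized momentum used to control derivatives is that of \cite{LM}, a version of Kato's identity \cite{Kato}. We arrange the first of these computations as a comparison between the fluxes across two windows of arbitrary position and width. Three choices of windows then give Theorems \ref{main}, \ref{returns} and \ref{sharp}. The last choice imitates the Hopf--Lax formula.
\end{remark}

\begin{remark}
Three questions for $\alpha,\gamma<0$ are not settled here. We do not know whether the exceptional times in Corollary \ref{cor} can be removed, nor whether the term $T^{1/6}$ in \eqref{centered} is needed. Also, Theorem \ref{sharp}(i) rules out decay in $|x|\le t^{2/3}$ that is uniform on balls of $H^1\times H^1$, but it does not decide whether each individual solution decays in that region or in a larger one.
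\end{remark}

Section \ref{s-main} contains the flux comparison and the proofs of Theorem \ref{main} and Corollary \ref{cor}. Theorems \ref{returns}, \ref{sharp} and \ref{standing} are proved in Sections \ref{s-returns}, \ref{s-sharp} and \ref{s-standing}, respectively.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and $H^\infty=\bigcap_kH^k$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\alpha,\beta,\gamma$ and $A$. We set
\begin{equation*}
\kappa=\frac\gamma\alpha>0,\qquad G=\frac{v^2}2-\gamma|u|^2,\qquad P=\frac{v^2}2+\kappa\Ima(u\overline{\partial_xu}).
\end{equation*}
By \eqref{bound}, $\|u(t)\|_\infty+\|v(t)\|_\infty\le A$ and $\|G(t)\|_1+\|P(t)\|_1\le C$.

\section{Proof of Theorem \ref{main}}\label{s-main}

In this section and the next two, $\alpha,\gamma<0$. Thus $G\ge v^2/2$, and $G$ is comparable to $|u|^2+v^2$.

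Let $\Phi(t,x)$ be a real function which, together with all its $x$-derivatives, is bounded and Lipschitz. Integration by parts in \eqref{skdv} gives
\begin{equation}\label{id-mass}
\ddt\int_\R|u|^2\Phi\dx=\int_\R|u|^2\partial_t\Phi\dx-2\int_\R\Ima(u\overline{\partial_xu})\,\partial_x\Phi\dx
\end{equation}
and
\begin{equation}\label{id-mom}
\begin{split}
\ddt\int_\R P\Phi\dx={}&\int_\R P\,\partial_t\Phi\dx-\int_\R\Big(\frac32(\partial_xv)^2+2\kappa|\partial_xu|^2\Big)\partial_x\Phi\dx\\
&+\int_\R\Big(\frac{v^3}3-\gamma v|u|^2-\frac{\kappa\beta}2|u|^4\Big)\partial_x\Phi\dx\\
&+\frac12\int_\R(v^2+\kappa|u|^2)\,\partial_x^3\Phi\dx.
\end{split}
\end{equation}
If $\Phi$ has compact support in $x$, we also have
\begin{equation}\label{id-v}
\ddt\int_\R v\Phi\dx=\int_\R G\,\partial_x\Phi\dx+\int_\R v\,(\partial_t\Phi+\partial_x^3\Phi)\dx.
\end{equation}
These identities hold in time-integrated form for solutions in $C_t(H^1\times H^1)$. To see this, mollify the equations in $x$, compute, and pass to the limit, using that $v\partial_xv$ and $\partial_x(|u|^2)$ belong to $C_tL^2$ and that $\alpha uv+\beta u|u|^2$ belongs to $C_tH^1$.

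Fix $\chi\in C_c^\infty((-2,2))$ with $\chi\ge0$, $\chi>0$ on $[-1,1]$ and $\int\chi^4=1$. Put
\begin{equation*}
w=\chi^4,\qquad\varphi(z)=\int_{-\infty}^zw(s)\,\mathrm ds,
\end{equation*}
and note that $|w''|\le Cw^{1/2}$. By a \emph{window} on a compact time interval we mean a pair $\sigma=(y,\ell)$ of Lipschitz functions of $t$ with $\ell>0$. We associate with it the weights
\begin{equation*}
\varphi_\sigma(t,x)=\varphi\Big(\frac{x-y(t)}{\ell(t)}\Big),\qquad w_\sigma=\partial_x\varphi_\sigma=\frac1{\ell(t)}\,w\Big(\frac{x-y(t)}{\ell(t)}\Big),
\end{equation*}
and the functions of time
\begin{equation*}
\begin{gathered}
\mathcal G_\sigma=\int_\R Gw_\sigma\dx,\qquad\mathcal F_\sigma=\mathcal G_\sigma+\int_\R v\,(\partial_t\varphi_\sigma+\partial_x^3\varphi_\sigma)\dx,\\
r_\sigma=|y'|^2+|\ell'|^2+\ell^{-4}.
\end{gathered}
\end{equation*}
The function $\mathcal F_\sigma$ is the flux of $v$ across the window. We have $\int w_\sigma\dx=1$ and, with constants depending only on $\gamma$,
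\begin{equation}\label{GM}
\frac c\ell\,\mathcal M(t,y,\ell)\le\mathcal G_\sigma(t)\le\frac C\ell\,\mathcal M(t,y,2\ell).
\end{equation}

\begin{lemma}\label{flux}
For any two windows $\sigma$ and $\tau$,
\begin{equation}\label{compare}
\ddt\int_\R v\,(\varphi_\sigma-\varphi_\tau)\dx=\mathcal F_\sigma-\mathcal F_\tau.
\end{equation}
Moreover, there is a constant $C_0$, depending only on $\chi$, such that for almost every $t$
\begin{equation}\label{two-sided}
\tfrac12\mathcal G_\sigma-C_0r_\sigma\le\mathcal F_\sigma\le\tfrac32\mathcal G_\sigma+C_0r_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi_\sigma-\varphi_\tau$ has compact support in $x$, so \eqref{compare} is a case of \eqref{id-v}. With $z=(x-y)/\ell$ we have
\begin{equation*}
\partial_t\varphi_\sigma=-(y'+z\ell')w_\sigma,\qquad|\partial_x^3\varphi_\sigma|\le C\ell^{-5/2}w_\sigma^{1/2},
\end{equation*}
and both functions vanish for $|z|\ge2$. By the Cauchy--Schwarz and Young inequalities,
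\begin{equation*}
|\mathcal F_\sigma-\mathcal G_\sigma|\le\big(|y'|+2|\ell'|+C\ell^{-2}\big)\Big(\int_\R v^2w_\sigma\dx\Big)^{1/2}\le\frac14\int_\R v^2w_\sigma\dx+C_0r_\sigma.
\end{equation*}
Since $v^2/4\le G/2$, this proves \eqref{two-sided}.
\end{proof}

\begin{proposition}\label{key}
Let $\sigma=(y,\ell)$ be a window on an interval $I$ of length $T\ge1$, with $\ell\le T^{2/3}$. Then
\begin{equation}\label{key-est}
\int_I\mathcal G_\sigma\dt\le CT^{1/3}+C\int_Ir_\sigma\dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $L=T^{2/3}$ and $\tau=(y,L)$. The function $\varphi_\sigma-\varphi_\tau$ is bounded by $1$ and supported in $|x-y(t)|\le2L$. Hence
\begin{equation*}
\Big|\int_\R v\,(\varphi_\sigma-\varphi_\tau)\dx\Big|\le2AL^{1/2}.
\end{equation*}
Also $\mathcal G_\tau\le C/L$ and $r_\tau\le r_\sigma$. Integrating \eqref{compare} over $I$ and applying \eqref{two-sided} to both windows, we find
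\begin{equation*}
\frac12\int_I\mathcal G_\sigma\dt\le4AL^{1/2}+\frac{CT}L+2C_0\int_Ir_\sigma\dt.
\end{equation*}
It remains to note that $L^{1/2}=T/L=T^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $R\ge1$. We claim that
\begin{equation}\label{L2}
\int_I\mathcal M(t,y(t),R)\dt\le CT(R\nu+R^{-3}).
\end{equation}
If $R\le T^{2/3}$, this follows from \eqref{GM} and Proposition \ref{key} with $\sigma=(y,R)$. If $R>T^{2/3}$, then $R\nu\ge1$ and it follows from \eqref{bound}.

To treat the derivatives we use \eqref{id-mom} with $\Phi=\varphi_\sigma$ and $\sigma=(y,R)$. Since $u$ and $v$ are bounded and $R\ge1$, the last two integrals in \eqref{id-mom} are at most $CR^{-1}\mathcal M(t,y(t),2R)$ in absolute value. For the first one, we have $\partial_t\Phi=-y'w_\sigma$ and
\begin{equation*}
|y'P|\le\frac A2|y'||v|+\kappa A|y'||\partial_xu|\le v^2+\kappa|\partial_xu|^2+C|y'|^2.
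\end{equation*}
Therefore
\begin{equation*}
\int_\R\Big(\frac32(\partial_xv)^2+\kappa|\partial_xu|^2\Big)w_\sigma\dx\le-\ddt\int_\R P\varphi_\sigma\dx+C|y'|^2+\frac CR\,\mathcal M(t,y(t),2R).
\end{equation*}
We multiply by $R$ and integrate over $I$. The first two terms on the right contribute at most $CR(1+\int_I|y'|^2\dt)\le CTR\nu$. The third is controlled by \eqref{L2} with $2R$ in place of $R$. Since $Rw_\sigma\ge c$ for $|x-y(t)|\le R$, we obtain
\begin{equation}\label{H1}
\frac1T\int_I\mathcal E(t,y(t),R)\dt\le C(R\nu+R^{-3}),\qquad R\ge1.
\end{equation}

Now let $R>0$ be arbitrary. If $\nu\ge1$, then \eqref{main-est} follows from \eqref{bound}. If $\nu<1$, we apply \eqref{H1} with the radius $\max\{R,\nu^{-1/4}\}$ and use that $\mathcal E$ is nondecreasing in the radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} on $I_j=[2^j,2^{j+1}]$ with $R_j=\lambda(2^{j+1})$, and let $\nu_j$ be the corresponding value of $\nu$. For $t\in I_j$ we have $\lambda(t)\le R_j\le\lambda(2t)$. The hypotheses thus give $R_j\nu_j\to0$, and also $\nu_j\to0$ because $R_j\ge1$. Hence the mean of $\mathcal E(t,y(t),\lambda(t))$ over $I_j$ is at most $\varepsilon_j$, where $0<\varepsilon_j\to0$. This proves the first assertion. For the second, let
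\begin{equation*}
D=\bigcup_{j\ge0}\big\{t\in I_j:\ \mathcal E(t,y(t),\lambda(t))\le\varepsilon_j^{1/2}\big\}.
\end{equation*}
By Chebyshev's inequality $|I_j\setminus D|\le\varepsilon_j^{1/2}|I_j|$, so $D$ has density one.
\end{proof}

\section{Proof of Theorem \ref{returns}}\label{s-returns}

We first show that mass needs a time comparable to $R$ to enter or leave a region of size $R$.

\begin{lemma}\label{persist}
Given $\varepsilon>0$, there are $\theta,\varepsilon_1\in(0,1]$, depending only on $\varepsilon,\alpha,\beta,\gamma,A$, with the following property. If $R\ge1$ and $\mathcal M(t_0,0,R)\ge\varepsilon$, then $\mathcal M(t,0,2R)\ge\varepsilon_1$ for all $t\ge0$ with $|t-t_0|\le\theta R$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Choose $B\ge1$ such that $\kappa^2A^2/(2B)\le\varepsilon/8$, and define
\begin{equation*}
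\mathcal N(t)=\int_\R\big(P+B|u|^2\big)\,\zeta(x/R)\dx.
\end{equation*}
From $\kappa|u||\partial_xu|\le\frac B2|u|^2+\frac{\kappa^2}{2B}|\partial_xu|^2$ we get
\begin{equation}\label{N}
\frac12\mathcal M(t,0,R)-\frac\varepsilon8\le\mathcal N(t)\le\frac{3B}2\mathcal M(t,0,2R)+\frac\varepsilon8.
\end{equation}
In particular $\mathcal N(t_0)\ge3\varepsilon/8$. By \eqref{id-mass}, \eqref{id-mom} and \eqref{bound}, $|\mathcal N'|\le CB/R$. So $\mathcal N(t)\ge\varepsilon/4$ for $|t-t_0|\le\theta R$ if $\theta$ is small enough. Then \eqref{N} gives $\mathcal M(t,0,2R)\ge\varepsilon/(12B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{returns}]
Denote the set in question by $S$. Since $S$ increases with $R$, we may assume that $R\ge R_0$, for a constant $R_0(\varepsilon,\alpha,\beta,\gamma,A)$ chosen below; this changes $C_\varepsilon$ by a factor at most $R_0+1$. We may also assume that $2R\le L:=T^{2/3}$. Otherwise $I$ itself is covered by at most $3T^{1/3}$ intervals of length $R$.

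Suppose that $S\ne\emptyset$, and let $t_1,\dots,t_N$ be a maximal family of points of $S$ at mutual distance at least $2\theta R$. Every point of $S$ lies within $2\theta R$ of some $t_j$, so it suffices to prove that $N\le C_\varepsilon T^{1/3}$. The intervals $J_j=[t_j-\theta R,t_j+\theta R]$ have disjoint interiors, and $|J_j\cap I|\ge\theta R$.

We use a window that is narrow on these intervals and widens away from them:
\begin{equation*}
\sigma=(0,\ell),\qquad\ell(t)=\min\Big\{L,\ \Big(8R^3+\dist\big(t,\textstyle\bigcup_jJ_j\big)\Big)^{1/3}\Big\}.
\end{equation*}
On $J_j\cap I$ we have $\ell=2R$, so $\mathcal G_\sigma\ge c\varepsilon_1/R$ by Lemma \ref{persist} and \eqref{GM}. Thus
\begin{equation*}
\int_I\mathcal G_\sigma\dt\ge c\,\theta\varepsilon_1N.
\end{equation*}
On the other hand, $|\ell'|\le\ell^{-2}$ almost everywhere, and therefore
\begin{equation*}
\int_Ir_\sigma\dt\le2TL^{-4}+2\sum_{j=1}^N\int_\R\big(8R^3+\dist(t,J_j)\big)^{-4/3}\dt\le2+\frac{8N}R.
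\end{equation*}
Proposition \ref{key} now yields $c\,\theta\varepsilon_1N\le CT^{1/3}+CN/R$. If $R_0$ is large enough, the last term is absorbed by the left-hand side, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s-sharp}

\begin{proof}
We begin with a lower bound valid for every solution with $v_0\ge0$. Let $T,Z>0$ and $0<R\le Z/4$. On $[0,T]$ consider a window at rest and a window that reaches it at time $T$,
\begin{equation*}
\sigma=(0,R/2),\qquad\tau=\big(-Z(1-t/T),\,R/2\big).
\end{equation*}
The difference $\varphi_\tau-\varphi_\sigma$ vanishes at $t=T$. At $t=0$ it is nonnegative, and it equals $1$ on $[-3Z/4,-Z/4]$. By Lemma \ref{flux} and $\mathcal G_\tau\ge0$,
\begin{equation*}
\int_{-3Z/4}^{-Z/4}v_0\dx\le\int_0^T(\mathcal F_\sigma-\mathcal F_\tau)\dt\le\frac32\int_0^T\mathcal G_\sigma\dt+C_0\int_0^T(r_\sigma+r_\tau)\dt.
\end{equation*}
In view of \eqref{GM}, there is $C_1$ depending only on $\gamma$ such that
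\begin{equation}\label{lower}
\frac{C_1}R\int_0^T\mathcal M(t,0,R)\dt\ge\int_{-3Z/4}^{-Z/4}v_0\dx-C_0\Big(\frac{Z^2}T+\frac{32T}{R^4}\Big).
\end{equation}

(i) Fix $f\in C_c^\infty((-3/4,-1/4))$ with $f\ge0$ and $\|f\|_{H^1}=1$, and let $b=\int f>0$. For $\eta\in(0,1)$ take
\begin{equation*}
Z=\eta T^{2/3},\qquad u_0=0,\qquad v_0(x)=\delta Z^{-1/2}f(x/Z).
\end{equation*}
Then $\|v_0\|_{H^1}\le\delta$ as soon as $Z\ge1$. For $KT^{1/6}\le R\le Z/4$, the right-hand side of \eqref{lower} is at least
\begin{equation*}
\big(\delta b\,\eta^{1/2}-C_0\eta^2-32C_0K^{-4}\big)T^{1/3}.
\end{equation*}
We choose $\eta$ small and then $K$ large so that the bracket is positive. We then choose $T_0$ so that $Z\ge\max\{1,4KT^{1/6}\}$ for $T\ge T_0$. This proves (i) for $R\le Z/4$. The range $Z/4\le R\le T^{2/3}$ follows from the monotonicity of $\mathcal M$ in $R$, after multiplying $c$ by $\eta/4$.

(ii) The given $v_0$ is positive and belongs to $H^1(\R)$. Take $R=T^p$ and $Z=\eta(T/\log T)^{2/3}$. Since $p<2/3$, we have $R\le Z/4$ for large $T$. For such $T$, the right-hand side of \eqref{lower} is at least
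\begin{equation*}
\big(c_1\delta\,\eta^{1/2}-C_0\eta^2\big)T^{1/3}(\log T)^{-4/3}-32C_0T^{1-4p},
\end{equation*}
with an absolute constant $c_1>0$. We fix $\eta$ so that the bracket is positive. The last term is of lower order because $p>1/6$.
\end{proof}

\section{Proof of Theorem \ref{standing}}\label{s-standing}

Now $\alpha,\gamma>0$, and constants depend only on $\alpha,\beta,\gamma$. The pair \eqref{sw} solves \eqref{skdv} provided that
\begin{equation}\label{ode}
-\phi''+\omega\phi=\alpha\psi\phi-\beta\phi^3,\qquad-\psi''+\tfrac12\psi^2=\gamma\phi^2.
\end{equation}
We solve this system by minimization and rearrangement, a standard approach to the travelling waves of \eqref{skdv} (see, e.g., \cite{AB}). To obtain zero speed we put no $L^2$ constraint on $\psi$. That $\psi\in L^2$ will follow from the equation.

\begin{proof}[Proof of Theorem \ref{standing}]
All functions in this proof are real. Let $X=\{\psi\in L^3(\R):\psi'\in L^2(\R)\}$. Its elements are continuous and tend to zero at infinity. On $H^1\times X$ define $\mathcal H=\mathcal K+\mathcal U+\mathcal Q$, where
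\begin{equation*}
\mathcal K=\gamma\|\phi'\|_2^2+\frac\alpha2\|\psi'\|_2^2,\qquad\mathcal U=\frac\alpha6\|\psi\|_3^3-\alpha\gamma\int_\R\psi\phi^2\dx,\qquad\mathcal Q=\frac{\beta\gamma}2\|\phi\|_4^4,
\end{equation*}
and let
\begin{equation*}
h=\inf\big\{\mathcal H(\phi,\psi):\ (\phi,\psi)\in H^1\times X,\ \|\phi\|_2^2\le M\big\}.
\end{equation*}

\emph{Step 1: $-\infty<h<0$.} If $\|\phi\|_2^2\le M$, then $\|\phi\|_\infty^2\le M^{1/2}\|\phi'\|_2$. Hence
\begin{equation*}
\|\phi\|_3^3\le M^{5/4}\|\phi'\|_2^{1/2},\qquad\|\phi\|_4^4\le M^{3/2}\|\phi'\|_2.
\end{equation*}
Since $\alpha\gamma|\psi|\phi^2\le\frac\alpha{12}|\psi|^3+C|\phi|^3$, Young's inequality gives
\begin{equation}\label{coercive}
\mathcal H(\phi,\psi)\ge\frac12\mathcal K+\frac\alpha{12}\|\psi\|_3^3-C(M^{5/3}+M^3).
\end{equation}
The dilation $f_\mu(x)=\mu^{1/2}f(\mu x)$ preserves the $L^2$ norm, and
\begin{equation}\label{scaling}
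\mathcal H(\phi_\mu,\psi_\mu)=\mu^2\mathcal K+\mu^{1/2}\,\mathcal U+\mu\mathcal Q,
\end{equation}
where $\mathcal K,\mathcal U,\mathcal Q$ are evaluated at $(\phi,\psi)$. Take any $\phi\in H^1$ with $\phi\ge0$ and $\|\phi\|_2^2=M$, and let $\psi=\sqrt{2\gamma}\,\phi$. Then $\mathcal U=-\frac23\alpha\gamma\sqrt{2\gamma}\,\|\phi\|_3^3<0$. So \eqref{scaling} is negative for small $\mu$, for either sign of $\beta$.

\emph{Step 2: the infimum is attained.} Let $(\phi_n,\psi_n)$ be a minimizing sequence. By the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities \cite[Lemma 7.17 and Theorem 3.4]{LL}, $\mathcal H$ does not increase when both functions are replaced by the symmetric decreasing rearrangements of their moduli. We may thus assume that they are nonnegative, even, and nonincreasing on $[0,\infty)$.

By \eqref{coercive} the sequence is bounded in $H^1\times X$. A subsequence converges weakly and locally uniformly to a pair $(\phi,\psi)$ of nonnegative even functions with $\|\phi\|_2^2\le M$. Monotonicity gives $\phi_n(x)^2\le M/(2|x|)$, so that
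\begin{equation*}
\int_{|x|\ge\rho}\phi_n^q\dx\le M\Big(\frac M{2\rho}\Big)^{(q-2)/2}\qquad\text{for }q>2,\ \rho>0.
\end{equation*}
Hence $\phi_n\to\phi$ in $L^3\cap L^4$. In particular $\phi_n^2\to\phi^2$ in $L^{3/2}$, and $\int\psi_n\phi_n^2\to\int\psi\phi^2$. The remaining terms of $\mathcal H$ are weakly lower semicontinuous. Therefore $\mathcal H(\phi,\psi)=h<0$, which forces $\phi\not\equiv0$.

\emph{Step 3: the equations.} Varying $\psi$ and using $\psi\ge0$, we obtain the second equation of \eqref{ode} in the sense of distributions. Varying $\phi$ with its $L^2$ norm fixed, we obtain the first one with a multiplier $\omega\in\R$. If $\|\phi\|_2^2<M$, all small variations of $\phi$ are admissible, and then $\omega=0$.

The function \eqref{scaling} has a minimum at $\mu=1$, so $4\mathcal K+\mathcal U+2\mathcal Q=0$. Multiplying the first equation by $\gamma\phi$ and using this relation, we find
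\begin{equation*}
\gamma\omega\|\phi\|_2^2=\alpha\gamma\int_\R\psi\phi^2\dx-2\mathcal Q-\gamma\|\phi'\|_2^2=4\mathcal K-\gamma\|\phi'\|_2^2+\frac\alpha6\|\psi\|_3^3>0.
\end{equation*}
Thus $\omega>0$, and consequently $\|\phi\|_2^2=M$.

\emph{Step 4: size, regularity and positivity.} Let $\zeta\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$ and equal to $1$ near the origin, and let $\zeta_n(x)=\zeta(x/n)$. The second equation gives
\begin{equation*}
\frac12\int_\R\psi^2\zeta_n\dx=\gamma\int_\R\phi^2\zeta_n\dx+\int_\R\psi\zeta_n''\dx.
\end{equation*}
The last integral is bounded in absolute value by $\|\psi\|_3\|\zeta_n''\|_{3/2}=O(n^{-4/3})$. By monotone convergence, $\|\psi\|_2^2=2\gamma M$. The bound on the derivatives in \eqref{sw-size} follows from \eqref{coercive} and $h<0$.

We now know that $\phi,\psi\in H^1$. As $H^k(\R)$ is an algebra for $k\ge1$, induction in \eqref{ode} shows that $\phi,\psi\in H^\infty$. At a zero of $\phi\ge0$ we would have $\phi'=0$, and uniqueness for the first equation would give $\phi\equiv0$. Hence $\phi>0$. At a zero of $\psi\ge0$ we would have $\psi''=-\gamma\phi^2<0$, which is impossible at a minimum. Hence $\psi>0$.

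Finally, the pair \eqref{sw} is smooth in time with values in $H^\infty\times H^\infty$. It therefore belongs, locally in time, to the uniqueness class of Theorem A, and it is the solution of \eqref{skdv} with data $(\phi,-\psi)$.
\end{proof}

\end{document}
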